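\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\Neff}{N_\mathrm{eff}}
\newcommand{\Yp}{Y_\mathrm{p}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{How far primordial neutrinos can fade: spectrum-independent constraints from helium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the neutrino energy density can be replaced by dark radiation during weak freeze-out, without assuming any shape for the neutrino spectrum. Existing limits rely on gray distributions or on truncated expansions. We derive a lower bound on the helium abundance that holds for every time-dependent distribution common to neutrinos and antineutrinos and allowed by the Pauli principle. A degenerate Fermi sea saturates it to better than one percent. With current helium and cosmic microwave background data, no such spectrum allows more than about 56\% of the energy to be replaced (95\% confidence level). This limit is essentially optimal, since a Fermi sea with 53\% of the energy replaced reproduces the standard observables. Within the gray family, the Pauli principle alone reduces the allowed fraction from 49\% to 21\%. We also find that the neutrino number density at freeze-out must be at least about half its standard value, so that distortions present at that epoch can relax cosmological neutrino mass bounds by at most a factor of about two.
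\end{abstract}

\maketitle

\section{Introduction}

The cosmic microwave background (CMB) measures the total energy density of relativistic species, $\Neff$, but cannot tell massless neutrinos from other free-streaming radiation. Big Bang Nucleosynthesis (BBN) can, because electron neutrinos take part in the reactions that fix the neutron-to-proton ratio, and hence the helium abundance $\Yp$~\cite{PRIMAT}. Helium is thus a test of whether the radiation present at MeV temperatures was really made of neutrinos.

Barenboim, Froustey, Pitrou and Sanchis~\cite{gray} made this test quantitative for a one-parameter family of ``gray'' spectra. They obtained $y_g=-0.20\pm0.29$ (95\% confidence level), where $y_g$ is the relative change of the neutrino energy density, and concluded that no more than about half of this energy can be traded for dark radiation. They later constrained the leading coefficients of a polynomial expansion of the spectrum~\cite{shades}. Other families of non-thermal spectra were considered in~\cite{Cuoco,Smith}, and the linear response of the abundances to small distortions was computed in~\cite{Bond}. It is also known that energetic neutrinos raise the helium yield while soft ones can lower it (see e.g.,~\cite{Akita}). Meanwhile, the Large Binocular Telescope (LBT) has measured $\Yp$ to 0.5\%~\cite{LBT}, which has sharpened the determinations of $\Neff$~\cite{Yeh,Goldstein,Loverde}.

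These analyses leave open whether a spectrum outside the chosen family could do with far fewer neutrinos. The question also matters for neutrino masses, whose cosmological bound weakens when the number density is reduced~\cite{Oldengott,Alvey}. In this article, we minimize $\Yp$ over all spectra at once, at finite distortion and with arbitrary time dependence. To our knowledge this has not been done before.

In Sec.~\ref{sec:theory}, we define the class of spectra and derive the inequality on which our results rest. We evaluate it in Sec.~\ref{sec:calc}, compare it with observations in Sec.~\ref{sec:obs}, and conclude in Sec.~\ref{sec:concl}. The inequality is exact for the rate equation we use. Its numerical value comes from a short quadrature done by hand and tabulated below, with an estimated error of 1\% on $\Yp$. We have not run a BBN code or a Markov chain. We set $\hbar=c=k_B=1$.

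\section{Arbitrary Spectra in the Neutrino Sector}
\label{sec:theory}

\subsection{Theory and model}

\subsubsection{Admissible spectra}

Let $T$ be the photon temperature, $T_\nu\propto a^{-1}$ the temperature of undistorted neutrinos, and $Q=1.2933$~MeV the neutron-proton mass difference. We use
\begin{equation}
z=Q/T\,,\qquad z_\nu=Q/T_\nu\,,\qquad \omega=E_\nu/Q\,,\qquad \mu=m_e/Q=0.3951\,.
\end{equation}
We keep the setting of Ref.~\cite{gray}. All flavors of neutrinos and antineutrinos share one distribution $f$, the electromagnetic plasma evolves adiabatically, and neutrinos and dark radiation together have a constant $\Neff$. We also assume that there is no significant neutrino population above a few tens of MeV. Otherwise $f(\omega,z)$ is any function with $0\le f\le1$. Its energy and number densities, in units of the standard ones, are
\begin{equation}
r_\rho=\frac{z_\nu^4}{F_3}\int_0^\infty\omega^3f\,\dd\omega\,,\qquad
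r_n=\frac{z_\nu^3}{F_2}\int_0^\infty\omega^2f\,\dd\omega\,,
\end{equation}
where $F_k=\int_0^\infty x^k\dd x/(e^x+1)$, so that $F_2=1.803$ and $F_3=5.682$. The replaced fraction is $1-r_\rho$.

\subsubsection{Gray spectra and Fermi seas}

The gray spectrum of Ref.~\cite{gray} is $f=t^{-3}/(e^{x/t}+1)$, with $x=z_\nu\omega$ and $t=1+y_g$. It has $r_n=1$ and $r_\rho=t$. Since $f(0)=1/(2t^3)$, it describes fermions only if
\begin{equation}
\label{eq:pauli}
y_g\ge2^{-1/3}-1=-0.206\,.
\end{equation}
This is a phase-space argument of the Tremaine--Gunn type~\cite{TG}. It removes the lower half of the interval quoted in the Introduction. Gray spectra therefore cannot tell us whether a physical distribution can lose half of its energy.

The natural candidate for a large loss is the Fermi sea,
\begin{equation}
\label{eq:sea}
f_\mathrm{FS}=\Theta(\omega_F-\omega)\,,\qquad \omega_F=(4F_3r_\rho)^{1/4}/z_\nu\,.
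\end{equation}
Neutrinos and antineutrinos fill the same sea, so there is no lepton asymmetry. The sea with $r_n=1$ has $r_\rho=0.418$, the least energy compatible with the standard number of particles.

\subsection{Consequences on the helium abundance}

\subsubsection{Weak rates}

Let $g(u)=1/(e^{zu}+1)$, where $u$ is the electron energy in units of $Q$ and negative values describe positrons. The rates of $n\to p$ and $p\to n$ conversions are $K I_{np}$ and $K I_{pn}$, with~\cite{BBF,PRIMAT}
\begin{subequations}
\label{eq:rates}
\begin{align}
I_{np}&=\int_0^\infty\omega^2\Big\{\phi(1+\omega)\,f\,[1-g(1+\omega)]+\phi(1-\omega)(1-f)[1-g(1-\omega)]\Big\}\dd\omega\,,\\
I_{pn}&=\int_0^\infty\omega^2\Big\{\phi(1+\omega)(1-f)\,g(1+\omega)+\phi(1-\omega)\,f\,g(1-\omega)\Big\}\dd\omega\,.
\end{align}
\end{subequations}
Here $\phi(u)=c_\pm\phi_0(|u|)$ for $\pm u>\mu$, with $\phi_0(u)=u\sqrt{u^2-\mu^2}$, and $\phi=0$ for $|u|<\mu$. The Born approximation has $c_\pm=1$. Coulomb and finite nucleon mass corrections give (see the Appendix)
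\begin{equation}
\label{eq:c}
c_+=1.023+0.014/z\,,\qquad c_-=0.997-0.039/z\,,\qquad K=0.0695~\mathrm{s}^{-1}\,.
\end{equation}
The neutron fraction $X$ obeys
\begin{equation}
\label{eq:ode}
\frac{\dd X}{\dd\ln z}=s-\gamma X\,,\qquad s=kI_{pn}\,,\qquad \gamma=k(I_{np}+I_{pn})\,,\qquad k=K\frac{\dd t}{\dd\ln z}\,.
\end{equation}
We take $\Yp=2X$ at $T_\mathrm{Nuc}\simeq0.073$~MeV. At given $\Neff$ and baryon density, $k$ does not depend on $f$, and neither does $T_\mathrm{Nuc}$ to the accuracy needed here.

The right-hand side of Eq.~\eqref{eq:ode} is affine in $f$. Denoting by a subscript 0 the values for $f=0$, we find
\begin{equation}
\label{eq:affine}
s-\gamma X=s_0-\gamma_0X-k\int_0^\infty\omega^3f\,w\,\dd\omega\,,
\end{equation}
where
\begin{equation}
\label{eq:w}
w(\omega)=\frac{\phi(1+\omega)\,b(1+\omega)-\phi(1-\omega)\,b(1-\omega)}{\omega}\,,\qquad b(u)=X+(1-2X)\,g(u)\,.
\end{equation}
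The function $w$ measures the net number of neutrons removed per unit of neutrino energy. Collecting the terms in $f$ in the total rate also gives
\begin{equation}
\label{eq:gamma0}
\gamma-\gamma_0=k\int_0^\infty\omega^2f\left[\phi(1+\omega)\tanh\frac{z(1+\omega)}{2}-\phi(1-\omega)\tanh\frac{z(1-\omega)}{2}\right]\dd\omega\ \ge0\,.
\end{equation}
Indeed, for $\omega<1$ the first term dominates because $\phi$ and $\tanh$ are nondecreasing on positive arguments, and for $\omega>1$ both contributions are nonnegative.

\subsubsection{A lower bound for all spectra}

Consider a class of spectra and a reference history $f_*$ in that class, with neutron fraction $X_*$. Let $w_*$ be the function~\eqref{eq:w} evaluated at $X=X_*$, and define
\begin{equation}
\label{eq:gap}
\mathcal G(z)=k\,\sup_f\int_0^\infty\omega^3(f-f_*)\,w_*\,\dd\omega\ \ge0\,,
\end{equation}
where the supremum is taken over the class, separately at each $z$. For any history $f$ in the class, Eq.~\eqref{eq:affine} gives
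\begin{equation}
\label{eq:diff}
\frac{\dd(X-X_*)}{\dd\ln z}=-\gamma\,(X-X_*)-k\int_0^\infty\omega^3(f-f_*)\,w_*\,\dd\omega\ \ge-\gamma\,(X-X_*)-\mathcal G\,,
\end{equation}
with $\gamma$ the total rate of that history. We integrate from some $z_i$, using only $X(z_i)\ge0$. Both resulting terms are negative, so Eq.~\eqref{eq:gamma0} lets us replace $\gamma$ by $\gamma_0$:
\begin{equation}
\label{eq:main}
\boxed{\;X(z)\ge X_*(z)-X_*(z_i)\,e^{-\tau_0(z_i,z)}-\int_{z_i}^z\mathcal G(z')\,e^{-\tau_0(z',z)}\,\dd\ln z'\;}
\end{equation}
where $\tau_0(z',z)=\int_{z'}^z\gamma_0\,\dd\ln z''$. The right-hand side no longer involves $f$. The second term is the memory of whatever happened before $z_i$, and it can be dropped if $X(z_i)\ge X_*(z_i)$. No linearization has been made.

For the class defined by $0\le f\le1$ and $r_\rho\le r$, we choose as reference the Fermi sea with $r_\rho=r$. We use the argument behind the bathtub principle~\cite{LL}. For any $\lambda\ge0$, we write $w_*=\lambda+(w_*-\lambda)$ in Eq.~\eqref{eq:gap}. The constant contributes at most zero because of the energy constraint. Moreover, $f-f_*$ lies in $[-1,0]$ below $\omega_F$ and in $[0,1]$ above it. Taking $\lambda=\sup_{\omega\ge\omega_F}w_*$, which is positive in all cases below, we obtain
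\begin{equation}
\label{eq:bathtub}
\mathcal G\le k\int_0^{\omega_F}\omega^3\max(\lambda-w_*,0)\,\dd\omega\,.
\end{equation}

\subsubsection{High-energy tails}

It remains to make sure that $\lambda$ is not set by high energies, where cross sections are large. We show that $w$ decreases above the inverse beta decay threshold, $\omega>1+\mu$, provided that
\begin{equation}
\label{eq:cond}
X\le\tfrac12\,,\qquad c_+\,b(2+\mu)\le c_-\,b(-\mu)\,.
\end{equation}
In this range $w=c_+\,p\,b(1+\omega)-c_-\,q\,b(1-\omega)$, with $p=\phi_0(\omega+1)/\omega$ and $q=\phi_0(\omega-1)/\omega$. Expanding the square root gives $\phi_0(u)=u^2-\mu^2/2-\eta(u)$, where $\eta$ is a series in $u^{-2}$ with positive coefficients. It is thus positive, decreasing and convex. Then
\begin{equation}
p=\omega+2+\frac{1-\mu^2/2-\eta(\omega+1)}{\omega}\,,\qquad p-q=4+\frac{\eta(\omega-1)-\eta(\omega+1)}{\omega}
\end{equation}
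are respectively increasing and decreasing, so that $q'\ge p'>0$. Since $b$ is nonincreasing for $X\le1/2$,
\begin{equation}
w'\le c_+\,p'\,b(1+\omega)-c_-\,q'\,b(1-\omega)\le p'\,\big[c_+\,b(2+\mu)-c_-\,b(-\mu)\big]\le0\,.
\end{equation}
Condition~\eqref{eq:cond} only concerns the reference solution. For those used below it holds from $z=0.5$ onward. It is tightest at $z=0.5$, where it reads $0.455\le0.471$ for the Fermi sea and $0.462\le0.470$ for the reference of Sec.~\ref{subsec:number}.

\section{BBN calculations}
\label{sec:calc}

\subsection{Reference spectra}

We work at the standard expansion rate and compute $\Lambda=\ln(\Yp/\hat Y_\mathrm{p})$, where $\hat Y_\mathrm{p}$ is the abundance for Fermi-Dirac neutrinos. Neutron decay and the nuclear network drop out of this ratio. Expanding the entropy and energy of the plasma to order $m_e^2/T^2$ gives, to 1\% for $z\le4$,
\begin{equation}
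z_\nu=z\,(1+0.0108\,z^2)^{1/3}\,,\qquad k=0.06134\,z^2\,(1+0.0125\,z^2)\,.
\end{equation}
The solution of Eq.~\eqref{eq:ode} at $z=4$ is $\int s\,e^{-\tau}\dd\ln z$, with $\tau(z)=\int_z^4\gamma\,\dd\ln z'$. The integrand is bell-shaped in $\ln z$, so that the trapezoidal rule converges quickly. On the grid $z_j=2^{j/2-1}$, $j=0,\dots,6$, we have
\begin{equation}
\label{eq:quad}
X(4)\simeq\frac{\ln2}{2}\,\Sigma\,,\qquad \Sigma=\sum_js_j\,e^{-\tau_j}\,,
\end{equation}
where $\tau_j$ is obtained by quadratic interpolation of $\ln\gamma$. The last point is given full weight to account for the few neutrons produced later. The inputs are listed in Table~\ref{tab:rates}.

After $z=4$, the spectrum matters only through an additional optical depth $\tau_\nu$. For soft neutrinos, capture minus the Pauli blocking of neutron decay is proportional to $\phi(1+\omega)-\phi(1-\omega)\simeq4c_+\omega$. Their net contribution to $I_{np}$ is therefore $4c_+F_3r_\rho/z_\nu^4$. Integrating it down to $T_\mathrm{Nuc}$ gives $\tau_\nu=0.038\,r_\rho$, and
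\begin{equation}
\Lambda=\ln(\Sigma/\hat\Sigma)+0.038-\tau_\nu\,.
\end{equation}
The two Fermi seas of Table~\ref{tab:rates} give $\Lambda=+0.038$ and $-0.020$. Between them,
\begin{equation}
\label{eq:LFS}
\Lambda_\mathrm{FS}(r_\rho)\simeq-0.71\,(r_\rho-0.471)\,.
\end{equation}
The zero results from a compensation. The sea slows the weak rates, which raises $X$, but it also lacks the antineutrinos able to convert protons, which lowers $X$.

\begin{table}[!ht]
\centering
\begin{tabular}{ll|ccccccc|ccc}
\hline
 & $z$ & 0.5 & 0.707 & 1 & 1.414 & 2 & 2.828 & 4 & $\Sigma$ & $\tau_\nu$ & $\Lambda$\\
\hline
No neutrinos & $\gamma_0$ & 22.66 & 8.227 & 3.036 & 1.157 & 0.466 & 0.205 & 0.105 & & & \\
\hline
Fermi-Dirac & $\gamma$ & 44.83 & 16.28 & 6.007 & 2.286 & 0.9164 & 0.3971 & 0.1925 & 0.5012 & 0.038 & 0\\
 & $s$ & 16.93 & 5.376 & 1.614 & 0.4455 & 0.1080 & 0.0215 & 0.0033 & & & \\
 & $X$ & 0.380 & 0.338 & 0.291 & 0.247 & 0.211 & 0.187 & 0.173 & & & \\
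\hline
Sea, $r_\rho=0.418$ & $\gamma$ & 25.28 & 9.339 & 3.552 & 1.418 & 0.6049 & 0.2780 & 0.1404 & 0.5093 & 0.016 & $+0.038$\\
 & $s$ & 9.395 & 2.884 & 0.8388 & 0.2292 & 0.0573 & 0.0131 & 0.0026 & & & \\
\hline
Sea, $r_\rho=0.5$ & $\gamma$ & 25.97 & 9.611 & 3.668 & 1.472 & 0.6324 & 0.2926 & 0.1476 & 0.4818 & 0.019 & $-0.020$\\
 & $s$ & 9.483 & 2.898 & 0.8370 & 0.2269 & 0.0566 & 0.0130 & 0.0027 & & & \\
\hline
Gray, $y_g=-0.5$ & $\gamma$ & 27.7 & 10.2 & 3.85 & 1.52 & 0.640 & 0.293 & 0.151 & 0.5005 & 0.019 & $+0.018$\\
 & $s$ & 10.3 & 3.18 & 0.925 & 0.248 & 0.0602 & 0.0131 & 0.0025 & & & \\
\hline
Line, $r_n=0.5$ & $\gamma$ & 27.96 & 10.06 & 3.824 & 1.561 & 0.7059 & 0.3495 & 0.1854 & 0.5198 & 0.060 & $+0.015$\\
 & $s$ & 10.73 & 3.265 & 0.9724 & 0.2771 & 0.0756 & 0.0187 & 0.0022 & & & \\
 & $X$ & 0.388 & 0.339 & 0.290 & 0.247 & 0.215 & 0.194 & 0.180 & & & \\
 & $\omega_*$ & 6.0 & 3.5 & 2.6 & 2.1 & 1.85 & 1.65 & $1+\mu$ & & & \\
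\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{eq:ode} and resulting helium abundances. The ``line'' is the reference history of Sec.~\ref{subsec:number}. Formulas for the entries are given in the Appendix.}
\label{tab:rates}
\end{table}

We have three checks of this calculation.
\begin{enumerate}
\item For Fermi-Dirac neutrinos, Eq.~\eqref{eq:quad} gives $X(4)=0.174$. Later captures add an optical depth of $0.071$, and free decay lasts a further 240~s. This yields $\Yp=0.246$, to be compared with $0.247$ from \texttt{PRIMAT}~\cite{PRIMAT}.
\item Rescaling all the rates gives $\dd\ln\Yp/\dd\ln\tau_n=\langle\tau\rangle-1+0.071+0.273=0.72$, where $\tau_n$ is the neutron lifetime and the average is weighted by the terms of $\Sigma$. The published value is $0.73$~\cite{Fields}. The sea with $r_\rho=0.5$ gives $0.74$, so $\Lambda_\mathrm{FS}$ hardly depends on $\Neff$.
\item The gray spectrum with $y_g=-0.5$, continued formally beyond Eq.~\eqref{eq:pauli}, gives $\Yp\simeq0.251$. This is almost $2\sigma$ above the measurement $0.2453\pm0.0034$~\cite{Aver} used in Ref.~\cite{gray}, whose 95\% interval ends at $y_g=-0.49$.
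\end{enumerate}
The main uncertainty is the use of energy-averaged factors $c_\pm$. A 1\% change of $c_+/c_-$ shifts $\Lambda_\mathrm{FS}$ by about $0.007$. We assign a total theoretical error of $0.01$ to $\Lambda$, which is an estimate and not a rigorous bound.

\subsection{Bound at fixed energy density}

Table~\ref{tab:w} shows $w_*$ along the Fermi sea with $r_\rho=0.44$, which will turn out to be the limiting case. Energies above $1+\mu$ are covered by the monotonicity shown above.

\begin{table}[!ht]
\centering
\begin{tabular}{ccc|ccccccc|c}
\hline
$z$ & $X_*$ & $\omega_F$ & $\omega=0.2$ & 0.4 & $1-\mu$ & 0.8 & 1.0 & 1.2 & $1+\mu$ & $\lambda/c_+$\\
\hline
0.5 & 0.375 & 3.55 & 1.829 & 1.827 & 1.867 & 1.767 & 1.734 & 1.736 & 1.756 & 1.411\\
0.707 & 0.323 & 2.51 & 1.662 & 1.656 & 1.688 & 1.582 & 1.538 & 1.526 & 1.533 & 1.244\\
1 & 0.272 & 1.77 & 1.417 & 1.409 & 1.437 & 1.330 & 1.280 & 1.260 & 1.258 & 1.127\\
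1.414 & 0.231 & 1.25 & 1.129 & 1.127 & 1.161 & 1.067 & 1.024 & 1.008 & 1.008 & 1.008\\
2 & 0.202 & 0.88 & 0.870 & 0.880 & 0.929 & 0.861 & 0.834 & 0.830 & 0.839 & 0.847\\
2.828 & 0.184 & 0.61 & 0.713 & 0.730 & 0.787 & 0.742 & 0.730 & 0.735 & 0.749 & 0.785\\
4 & 0.174 & 0.42 & 0.664 & 0.675 & 0.722 & 0.689 & 0.683 & 0.691 & 0.706 & 0.722\\
\hline
\end{tabular}
\caption{Values of $w_*/c_+$ for the Fermi sea with $r_\rho=0.44$. The values of $X_*$ are interpolated between the solutions for the two seas of Table~\ref{tab:rates}.}
\label{tab:w}
\end{table}

For $z\le2$, that is $T\ge0.65$~MeV, we have $w_*\ge\lambda$ throughout the sea, apart from a deficit of a few $10^{-3}$ in a narrow range of energies near $z=1.4$. Thus $\mathcal G$ is negligible while freeze-out takes place.

At later times, the most efficient neutrinos lie at the endpoint of the beta spectrum, $\omega=1-\mu$, slightly above the sea. The average of $\lambda-w_*$ over the sea is $0.22\,c_+X_*$ at $z=2.8$, peaks at $0.29\,c_+X_*$ near $z=4$, and tends to $0.11\,c_+X_*$. Equation~\eqref{eq:bathtub} then gives $\mathcal G/X_*\le0.3\,k\,c_+F_3\,r/z_\nu^4$, whose integral over $z>2$ is $0.3\times0.019$. Using $\gamma_0$ instead of the rate of the sea in Eq.~\eqref{eq:main} enhances this by at most 9\%. The last term of Eq.~\eqref{eq:main} is therefore about $0.006\,X_*$ at most.

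We finally take $z_i=0.5$, for which $\tau_0(0.5,4)=7.8$. The memory term is then below $0.001\,X_*$. We conclude that every admissible history with $r_\rho\le r$ at temperatures below 2.6~MeV satisfies
\begin{equation}
\label{eq:energy}
\Lambda\ge\Lambda_\mathrm{FS}(r)-0.007
\end{equation}
for $r$ near $0.44$, while the sea itself has $\Lambda=\Lambda_\mathrm{FS}(r)$.

The distortion need not be present so early. The standard $X$ of Table~\ref{tab:rates} exceeds the $X_*$ of Table~\ref{tab:w} up to $z=2.8$, so we may start Eq.~\eqref{eq:main} anywhere in this range without a memory term. Equation~\eqref{eq:energy} thus also covers spectra that remain thermal down to some $T_1\gtrsim0.5$~MeV and have $r_\rho\le r$ afterwards.

\subsection{Bound at fixed number density}
\label{subsec:number}

We now take the class $f\ge0$ with $r_n\le1/2$, with no condition on the neutrino energy. The integral in Eq.~\eqref{eq:affine} is $\int\omega^2f\,v\,\dd\omega$, where $v=\omega w$. It is largest when all particles sit at the maximum $\omega_*$ of $v$. We therefore choose the line
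\begin{equation}
\omega^2f_*=\frac{F_2}{2z_\nu^3}\,\delta\big(\omega-\omega_*(z)\big)
\end{equation}
as reference. It serves only for comparison, and we do not claim that it is physical.

Above threshold, $w$ stays negative once it has changed sign, so $\omega_*$ is found by evaluating $v$ on a finite interval. At $z=1$, for instance, $v=2.457$, $2.496$ and $2.456$ for $\omega=2.3$, $2.6$ and $2.9$. The energies listed in Table~\ref{tab:rates} give $v$ within 0.2\% of its maximum along the resulting $X_*$. The last two terms of Eq.~\eqref{eq:main} then add up to less than $0.002\,X_*$.

For $z>4$ the maximum stays at $\omega_*=1+\mu$. The line contributes $\phi(2+\mu)F_2/(2z_\nu^3)$ to $I_{np}$, which gives $\tau_\nu=0.060$ and $\Lambda=0.015$. Linearizing the reference solution in $r_n$ with Eq.~\eqref{eq:diff}, we find that every history with $r_n\le r$ satisfies
\begin{equation}
\label{eq:number}
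\Lambda\ge0.013-0.31\ln(2r)
\end{equation}
for $r$ near $1/2$.

\section{Constraints from observations}
\label{sec:obs}

We use the LBT helium abundance and the value of $\Neff$ inferred from the CMB, CMB lensing and baryon acoustic oscillations:
\begin{align}
\Yp^\mathrm{obs}&=0.2458\pm0.0013 &&\text{\cite{LBT}}\,,\\
\Neff&=3.02\pm0.11 &&\text{\cite{Loverde}}\,.
\end{align}
The latter is obtained with the measured helium fraction and does not rely on BBN theory. The tighter value of Ref.~\cite{Goldstein} assumes standard BBN and cannot be used here.

With $\hat Y_\mathrm{p}=0.2470\,(\Neff/3.044)^{0.17}$~\cite{Loverde}, and neglecting the weak correlation between the two measurements, we get $\Lambda^\mathrm{obs}=-0.003\pm0.008$. Adding the theoretical error in quadrature gives the one-sided limit
\begin{equation}
\label{eq:Lobs}
\Lambda<0.018\qquad(95\%\ \text{confidence level})\,.
\end{equation}

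\subsection{Baseline results}

Equations~\eqref{eq:LFS}, \eqref{eq:energy} and~\eqref{eq:Lobs} exclude every history in which $r_\rho$ stays below $0.436$ during freeze-out. For a constant replaced fraction, and whatever the shape of the spectrum,
\begin{equation}
\label{eq:result}
\boxed{\;1-r_\rho\lesssim0.56\;}\qquad(95\%\ \text{confidence level})\,.
\end{equation}
The Fermi sea itself satisfies Eq.~\eqref{eq:Lobs} down to $r_\rho=0.446$. The best spectrum-independent limit on $r_\rho$ is thus located between $0.436$ and $0.446$. With the helium abundance of Ref.~\cite{Aver} instead of the LBT value, Eq.~\eqref{eq:result} would read $0.57$.

Better data cannot move this limit much. The sea with
\begin{equation}
r_\rho=0.471\pm0.014\,,\qquad r_n\simeq1.09\,,
\end{equation}
where the error is theoretical, has $\Lambda=0$. Completed by $\Delta N\simeq1.6$ of free-streaming dark radiation, it has the standard expansion rate and the standard neutron fraction at $T_\mathrm{Nuc}$. It therefore gives the standard helium and deuterium abundances and, for massless neutrinos, the standard CMB spectra. Yet 53\% of the neutrino energy has been replaced, which lies outside the 95\% interval obtained for gray spectra~\cite{gray}.

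\subsection{Number density and neutrino masses}

Equations~\eqref{eq:number} and~\eqref{eq:Lobs} exclude every history in which $r_n$ stays below $0.49$ during freeze-out. For a conserved comoving number,
\begin{equation}
\label{eq:resultn}
r_n\gtrsim0.49\qquad(95\%\ \text{confidence level})\,.
\end{equation}
Unlike Eq.~\eqref{eq:result}, this limit is probably not saturated, since the reference line does not redshift freely.

Cosmological limits on the sum of neutrino masses scale approximately as $1/r_n$~\cite{Alvey}. A distortion in place throughout freeze-out, with no later loss of particles, can thus weaken them by at most a factor of about two.

\section{Discussion and Conclusions}
\label{sec:concl}

We have replaced the choice of a spectral model by a minimization over all spectra. This is possible because the neutron fraction obeys an equation that is affine in the neutrino distribution, and because soft neutrinos remove the most neutrons per unit of energy. The Pauli principle then singles out the Fermi sea as the near-optimal spectrum.

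Helium requires that neutrinos kept at least about 44\% of their standard energy density and 49\% of their standard number density during freeze-out. The first limit is attained to within about one percentage point. The value of roughly one half found in Ref.~\cite{gray} therefore survives for arbitrary spectra, although gray distributions themselves become unphysical beyond 21\%.

Our bounds do not apply if the spectrum is changed after freeze-out, or if the expansion rate at that time differs from the one inferred from the CMB. They assume no excess of $\nu_e$ over $\bar\nu_e$, which is known to lower $\Yp$~\cite{Kang}. Without flavor equality, they constrain the electron flavor only. The Fermi sea shows that the limit is optimal among spectra present throughout freeze-out, but we give no mechanism that would produce it and maintain it against weak scatterings. Finally, the second digit of our limits depends on the approximate corrections~\eqref{eq:c}. A BBN code could remove this uncertainty by evaluating the two reference histories, with no scan over spectra.

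\appendix
\section{Weak rates}

\emph{Corrections.} Let $M$ be the nucleon mass and $E_0$ the charged lepton energy for infinite $M$. We integrate the first-order cross section of Ref.~\cite{VB} over angles, with $g_A=1.275$ and neglecting $m_e$. The $\nu_en$ channel follows by reversing the signs of $Q$ and of the vector-axial interference. The relative corrections are
\begin{equation}
\delta_-=-\frac{7.19E_0+4.60Q+Q^2/E_0}{M}\,,\qquad \delta_+=\frac{0.98E_0+0.51Q-Q^2/E_0}{M}\,,
\end{equation}
in agreement with Ref.~\cite{Horowitz} at high energy. Averaging a cross section proportional to $E_0^2$ over nucleon velocities with $\langle v^2\rangle=3T/M$ adds $(5\sigma+\sigma^2)T/M$, where $\sigma=E_\nu/E_0$.

Weighted by the thermal capture spectrum at $z=1$ and $z=2$, the totals are $-4.2\%$ and $-2.3\%$ in the positron channel, and $+1.4\%$ and $+0.7\%$ in the electron channel. The latter also has the Coulomb factor $1+\pi\alpha$. Interpolating linearly in $1/z$ gives Eq.~\eqref{eq:c}. The normalization is $K=1.008/(1.7148\,\mu^5\tau_n)$, with $\tau_n=878.4$~s. Here $1.7148$ is the corrected phase-space factor of neutron decay~\cite{Wilkinson}, and $1.008$ is the outer radiative correction to captures at a few MeV~\cite{Vogel}.

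\emph{Integrals.} Equations~\eqref{eq:rates} can be written as
\begin{equation}
I_{np}=c_+(N-G)+c_-(A-C)+D_{np}\,,\qquad I_{pn}=c_+(B-G)+c_-(V-C)+D_{pn}\,,
\end{equation}
with
\begin{equation}
N=\int_0^\infty\omega^2\phi_0(1+\omega)\,f\,\dd\omega\,,\qquad V=\int_{1+\mu}^\infty\omega^2\phi_0(\omega-1)\,f\,\dd\omega\,.
\end{equation}
The integrals $G$ and $C$ are $N$ and $V$ with extra factors $g(1+\omega)$ and $g(\omega-1)$, while $B$ and $A$ are $G$ and $C$ at $f=1$. The decay terms are $D_{np}=0.0164\,\langle(1-f)(1-g)\rangle$ and $D_{pn}=0.0164\,\langle fg\rangle$, averaged over the beta spectrum, whose mean is $\omega\simeq0.37$.

We use $\phi_0\simeq u^2-\mu^2/2$ in the thermal integrals. The resulting error on $A$ is noticeable only near $z=4$ and is common to all spectra. With $y_j=jy$, this gives
\begin{align}
U(y)&=\frac{23.331}{y^5}+\frac{11.364}{y^4}+\frac{1.6623}{y^3}\,, &
A&=U(z)-\frac{0.1284}{z^2}-\frac{0.0541}{z}\,,\\
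B(y)&=\sum_{j\ge1}(-1)^{j+1}e^{-y_j}\left(\frac{24}{y_j^5}+\frac{12}{y_j^4}+\frac{1.844}{y_j^3}\right), &
\hat V(y)&=B(y)-\sum_{j\ge1}(-1)^{j+1}e^{-y_j}\left(\frac{0.156}{y_j^2}+\frac{0.078}{y_j}\right),
\end{align}
and $B=B(z)$.

Fermi-Dirac neutrinos have $N=U(z_\nu)$ and $V=\hat V(z_\nu)$. In the small terms $G$ and $C$ we set $z_\nu=z$, so that $G=[B-e^{-z}U(z)]/(1-e^{-z})$ and $C=[\hat V(z)-e^{-z}A]/(1-e^{-z})$. Gray spectra have $N=t^{-3}U(z_\nu/t)$ and $V=t^{-3}\hat V(z_\nu/t)$, with $G$ and $C$ estimated from the average of $g$. The sea has $N=0.3073\,\omega_F^3+\omega_F^4/2+\omega_F^5/5$ and an elementary $V$, and we obtain $G$ and $C$ by expanding $g$ about the mean energy of the integrand.

As an example, at $z=1$ we have $k=0.06211$, $A=36.175$ and $B=13.702$. The set $(N,G,V,C)$ equals $(35.765,\,0.517,\,13.355,\,0.501)$ for Fermi-Dirac neutrinos and $(9.599,\,0.822,\,0.228,\,0.079)$ for the sea with $r_\rho=0.418$.

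\begin{thebibliography}{99}
\bibitem{PRIMAT} C.~Pitrou, A.~Coc, J.-P.~Uzan and E.~Vangioni, Phys. Rept. \textbf{754}, 1 (2018).
\bibitem{gray} G.~Barenboim, J.~Froustey, C.~Pitrou and H.~Sanchis, arXiv:2504.07178.
\bibitem{shades} G.~Barenboim, J.~Froustey, C.~Pitrou and H.~Sanchis, arXiv:2512.15893.
\bibitem{Cuoco} A.~Cuoco, J.~Lesgourgues, G.~Mangano and S.~Pastor, arXiv:astro-ph/0502465.
\bibitem{Smith} C.~J.~Smith, G.~M.~Fuller and M.~S.~Smith, arXiv:0812.1253.
\bibitem{Bond} J.~R.~Bond, G.~M.~Fuller, E.~Grohs, J.~Meyers and M.~J.~Wilson, arXiv:2403.19038.
\bibitem{Akita} K.~Akita, O.~Ihnatenko and M.~Ovchynnikov, arXiv:2610.36062.
\bibitem{LBT} E.~Aver \emph{et al.}, arXiv:2601.22238.
\bibitem{Yeh} T.-H.~Yeh \emph{et al.}, arXiv:2601.22239.
\bibitem{Goldstein} S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.
\bibitem{Loverde} M.~Loverde, M.~M.~Saravanan and Z.~J.~Weiner, arXiv:2609.13140.
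\bibitem{Oldengott} I.~M.~Oldengott \emph{et al.}, arXiv:1901.04352.
\bibitem{Alvey} J.~Alvey, M.~Escudero and N.~Sabti, arXiv:2111.12726.
\bibitem{TG} S.~Tremaine and J.~E.~Gunn, Phys. Rev. Lett. \textbf{42}, 407 (1979).
\bibitem{BBF} J.~Bernstein, L.~S.~Brown and G.~Feinberg, Rev. Mod. Phys. \textbf{61}, 25 (1989).
\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed. (AMS, 2001), Theorem 1.14.
\bibitem{Fields} B.~D.~Fields, K.~A.~Olive, T.-H.~Yeh and C.~Young, JCAP \textbf{03}, 010 (2020).
\bibitem{Aver} E.~Aver \emph{et al.}, JCAP \textbf{03}, 027 (2021).
\bibitem{Kang} H.-S.~Kang and G.~Steigman, Nucl. Phys. B \textbf{372}, 494 (1992).
\bibitem{VB} P.~Vogel and J.~F.~Beacom, Phys. Rev. D \textbf{60}, 053003 (1999).
\bibitem{Horowitz} C.~J.~Horowitz, Phys. Rev. D \textbf{65}, 043001 (2002).
\bibitem{Wilkinson} D.~H.~Wilkinson, Nucl. Phys. A \textbf{377}, 474 (1982).
\bibitem{Vogel} P.~Vogel, Phys. Rev. D \textbf{29}, 1918 (1984).
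\end{thebibliography}

\end{document}
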